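# A Short Proof of the Prophet Inequality for Mixtures of I.I.D. Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Schewior showed that the optimal competitive ratio for mixtures of $k$ i.i.d. sequences lies between $1/e+\Omega((k\log k)^{-2/3})$ and $1/e+O(k^{-2/3})$. We give a short, self-contained proof of both bounds. The lower bound follows from one pointwise estimate for one explicit stopping rule, which does not use the prior. The upper bound follows from comparing the last two records and bounding the area of a triangle.

## 1. Introduction

A hidden index $J\in\{1,\dots,k\}$ is drawn from a prior $\pi$. Given $J=j$, the values $X_1,\dots,X_n$ are independent draws from a nonnegative distribution $F_j$. A gambler who knows $n,\pi,F_1,\dots,F_k$, but not $J$, sees the values in order and chooses a possibly randomized stopping time $\tau\in\{1,\dots,n,\infty\}$. With $X_\infty=0$ and $M=\max_iX_i$, let

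$$c_k=\inf\frac{\sup_\tau \mathbb E[X_\tau]}{\mathbb E[M]},$$

where the infimum is over all $n,\pi,F_1,\dots,F_k$ with $0<\mathbb E[M]<\infty$.

It is known that $c_1\approx0.745$ [3, 7] and that $c_k\to1/e$ [2]. The best known bounds on the rate are due to Fischer and Schewior [5].

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $k\ge2$,*

$$\frac1e+\frac{c}{(k\log k)^{2/3}}\le c_k\le\frac1e+\frac{C}{k^{2/3}}.$$

*In particular, $c_k-1/e=k^{-2/3+o(1)}$.*

As reported in [5], AmaniHamedani et al. independently obtained the weaker bounds $1/e+\Omega(k^{-2})$ and $1/e+O(k^{-1/2})$. To our knowledge, [5] contains the only previous proof of Theorem 1.

**What is new.** We give a simpler proof of the whole theorem, using no earlier results. The logarithmic gap between the bounds remains.

* *Lower bound.* The proof in [5] chooses between two rules, which it analyzes through three reward-weighted parameters of the mixture. It needs separate estimates for the second maximum, for collisions with the maximum, and for ties below the maximum. We use one rule and one lemma, about the probability of selecting an item of a given value. The rule ignores the prior, and its guarantee holds for each component separately. For continuous components, it needs only $O(k\log k)$ quantiles.
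* *Upper bound.* We use the family of instances from [5] and reach the same integral. An inclusion of events replaces the dynamic programming argument. A two-variable inequality, valid for all weights, replaces the quartic weights, their Taylor expansion, and the pairing of opposite slopes.

**Credit.** Besides the hard instances, we take from [5] the geometric quantile cuts and the insight that both ties and large gaps help the gambler. Uniform arrival times are a standard device [1]. Cutoffs that depend on both time and value are classical [6], and gaining from gaps by favoring larger numbers goes back to Cover [4].

Throughout, $a=1/e$, logarithms are natural, and $z_+=\max\{z,0\}$. Constants are not optimized.

## 2. The lower bound

Put

$$L=\lceil100\log k\rceil,\qquad N=k(2L+1),\qquad \varepsilon=\frac{N^{-2/3}}{30},\qquad \delta=(2/3)^L.$$

We show that $c_k\ge a+\varepsilon/7000$, which suffices because $N=O(k\log k)$. The constant $100$ only serves to make $\delta$ negligible: $\delta\le k^{-40}$ and $N\le k^{10}$ give $\delta\le10^{-6}\varepsilon$.

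If $n\le2$, taking $X_1$ earns at least $\mathbb E[M]/2$, so assume $n\ge3$. We may also assume that the distribution functions $F_j$ are continuous. Indeed, the gambler can add independent uniform noise from $[0,\xi]$ to the values at a cost of at most $\xi$, and $\xi>0$ is arbitrary.

The gambler draws $n$ independent uniform times in $[0,1]$ and attaches the $i$th smallest to $X_i$. Given $J=j$, this is equivalent to having $n$ independent *items*, revealed in order of time, each with a value drawn from $F_j$ and an independent uniform arrival time.

### The rule

For $1\le j\le k$ and $-L\le i\le L$, choose a *cut* $T_{j,i}$ with

$$F_j(T_{j,i})^{n-1}=\exp\bigl(-(3/2)^i\bigr).$$

The *level* $\operatorname{lev}(x)\in\{0,\dots,N\}$ of a value $x$ is the number of pairs $(j,i)$ with $T_{j,i}<x$. Its *opening time* is

$$d(x)=a-\varepsilon^2\operatorname{lev}(x)\in[1/4,\,a].$$

An item is a *record* if its level is strictly higher than the levels of all earlier items.

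> **Rule.** Select the first record that arrives at or after its opening time.

Moving the secretary cutoff $a$ by at most $\varepsilon^2N$ costs $O(\varepsilon^4N^2)$, a small multiple of $\varepsilon$. In return, the rule gains order $\varepsilon$, either from gaps between levels or from ties.

### Analysis

Condition on $J=j$, and write $F=F_j$ and $T_i=T_{j,i}$, so that $T_L<\dots<T_{-L}$. Let $\alpha(x)$ be the probability that item 1 is selected, given that its value is $x$.

**Lemma 2.** *For every $x>T_L$, we have $\alpha(x)\ge(a+\varepsilon/6000)\,F(x)^{n-1}$.*

*Proof.* Let $b=d(x)$, and let $y$ be the largest $T_i$ strictly below $x$. Write $F(x)^{n-1}=e^{-u}$ and $F(y)^{n-1}=e^{-v}$. If $y=T_{-L}$, then $v=\delta$. Otherwise $y=T_i<x\le T_{i-1}$ for some $i$, and $v\le\frac32u$. In both cases,

$$v\le\tfrac32u+\delta.\tag{1}$$

**Step 1: the secretary argument.** Suppose that item 1 has value $x$ and arrives at time $t\ge b$. Call the items arriving before $t$ *early*, and let $A$ be the event that all early items have value at most $y$. By the weighted AM–GM inequality,

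$$\mathbb P(A)=\bigl(1-t+tF(y)\bigr)^{n-1}\ge F(y)^{t(n-1)}=e^{-tv}.$$

On $A$, item 1 is a record, so it is selected unless the rule stops before $t$.

Condition on all values and on the set of early items. This determines whether $A$ occurs, and it leaves the early arrival times independent and uniform on $[0,t]$. Suppose that $A$ occurs, and let $P$ be the conditional probability that item 1 is selected.

If there are no early items, then $P=1$. Otherwise, call the early items of highest level *leaders*. They share an opening time $b'\ge b$. If some leader arrives before $b'$, the rule does not stop before $t$: the items up to and including the first leader arrive before their opening times, and the remaining early items are not records. With $r$ leaders, therefore,

$$P\ge1-(1-b'/t)_+^{\,r}\ge b/t.\tag{2}$$

Thus, given $t$, item 1 is selected with probability at least $(b/t)e^{-tv}$.

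**Step 2: gaps or ties.** Suppose that $u<1$ and $t\ge1/2$. We improve the last bound by $\varepsilon/2000$. In this range, $y\ge T_0$ and $1/4\le b/t\le b'/t\le3/4$. The values in the window $(T_1,T_0]$ occupy at most $s=\operatorname{lev}(T_0)-\operatorname{lev}(T_1)$ levels.

*Case $s\ge1/\varepsilon$.* With probability $e^{-3/2}$, all other items have value at most $T_1$. Then $A$ occurs, and any leader has opening time $b'\ge b+\varepsilon^2s\ge b+\varepsilon$. Hence $P\ge b/t+\varepsilon$. The gain is at least $e^{-3/2}\varepsilon\ge\varepsilon/2000$.

*Case $s<1/\varepsilon$.* We have $F(T_0)/F(T_1)=e^{1/(2n-2)}$. So the probability that two of the other items lie in the window and the remaining $n-3$ have value at most $T_1$ is

$$\binom{n-1}{2}\bigl(e^{1/(2n-2)}-1\bigr)^2e^{-3/2}\ge\frac{n-2}{8(n-1)}\,e^{-3/2}\ge\frac1{80}.$$

Given this, both items are early with probability $t^2\ge1/4$. Independently, their levels agree with probability at least $1/s>\varepsilon$, because they are i.i.d. on at most $s$ values. If all this happens, then $A$ occurs and there are two leaders, so (2) gives

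$$P\ge\frac bt+\frac bt\Bigl(1-\frac bt\Bigr)\ge\frac bt+\frac3{16}.$$

The gain is at least $\frac1{80}\cdot\frac14\cdot\varepsilon\cdot\frac3{16}\ge\varepsilon/2000$.

**Step 3: integration over $t$.** Steps 1 and 2, together with $e^{u-tv}\ge1+u-tv$, give

$$
\begin{aligned}
e^u\alpha(x)&\ge\int_b^1\frac bt\,e^{u-tv}\,dt+\frac{\varepsilon}{4000}\mathbf 1_{\{u<1\}}\\
&\ge(1+u)\,b\log\frac1b-b(1-b)v+\frac{\varepsilon}{4000}\mathbf 1_{\{u<1\}}.
\end{aligned}
$$

The function $b\log(1/b)$ attains its maximum $a$ at $b=a$, and its second derivative is at least $-4$ on $[1/4,a]$. Hence

$$b\log\frac1b\ge a-2(\varepsilon^2N)^2=a-\frac{\varepsilon}{13500}>0.36.$$

Also, $\frac32b(1-b)\le\frac32a(1-a)<0.35$. Using (1), we obtain

$$e^u\alpha(x)\ge a-\frac{\varepsilon}{13500}-\delta+\frac{u}{100}+\frac{\varepsilon}{4000}\mathbf 1_{\{u<1\}}.$$

The last two terms sum to at least $\varepsilon/4000$ for every $u\ge0$. Since $\delta\le10^{-6}\varepsilon$, the right side is at least $a+\varepsilon/6000$. ∎

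**Proof of the lower bound.** Continue to condition on $J=j$. The maximum has law $nF(x)^{n-1}\,dF(x)$, so Lemma 2 and symmetry of the items give

$$\mathbb E[X_\tau]=n\int x\,\alpha(x)\,dF(x)\ge\Bigl(a+\frac{\varepsilon}{6000}\Bigr)\,\mathbb E\bigl[M\mathbf 1_{\{M>T_L\}}\bigr].$$

We have $\mathbb E[M\mid M>T_L]\ge\mathbb E[M]$ and $\mathbb P(M\le T_L)\le e^{-1/\delta}\le\delta$. Therefore

$$\mathbb E[X_\tau]\ge\Bigl(a+\frac{\varepsilon}{6000}\Bigr)(1-\delta)\,\mathbb E[M]\ge\Bigl(a+\frac{\varepsilon}{7000}\Bigr)\mathbb E[M].$$

The rule does not depend on $j$, so averaging over $J$ finishes the proof. ∎

## 3. The upper bound

### The instances

The construction and reduction in this subsection follow [5]. Fix $0<\lambda\le1$ and positive weights $w_1,\dots,w_k$ with sum $1$. Set $w_m=0$ for all other integers $m$. Let $\rho=e^{-\lambda/n}$, and let $G_1,\dots,G_n$ be independent of each other and of $J$, with

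$$\mathbb P(G_i=g)=(1-\rho)\rho^g,\qquad g=0,1,2,\dots.$$

For $B>1$, define

$$Y_i=J-G_i,\qquad X_i=B^{Y_i},\qquad \pi_j=\kappa\,w_jB^{-j},$$

where $\kappa$ normalizes the prior.

Let $\mathbb Q$ be the law of the same experiment when $J$ has distribution $w$ instead of $\pi$. The gambler *wins* if $\tau\le n$ and $Y_\tau=J$. The reward is $B^J$ on a win and at most $B^{J-1}$ otherwise. Given $J$, some $Y_i$ equals $J$ with probability $1-e^{-\lambda}$. Since $\pi_jB^j=\kappa w_j$, it follows that

$$\mathbb E[X_\tau]\le\kappa\bigl(\mathbb Q(\text{win})+1/B\bigr),\qquad \mathbb E[M]\ge\kappa(1-e^{-\lambda})\ge\frac{\kappa\lambda}{1+\lambda}.$$

Under $\mathbb Q$, the law of $(J,Y_1,\dots,Y_n)$ does not depend on $B$. Letting $B\to\infty$ gives, for every $n$,

$$c_k\le\frac{1+\lambda}{\lambda}\,\sup_\tau\mathbb Q(\text{win}).\tag{3}$$

### The last two records

For integers $\ell\ge1$ and $m$, and for $t\in[0,1]$, put

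$$K_\ell(t)=\int_t^1\lambda e^{-\lambda\ell s}\,ds=\frac{e^{-\lambda\ell t}-e^{-\lambda\ell}}{\ell},\qquad g_m(t)=w_m-\sum_{\ell\ge1}K_\ell(t)\,w_{m+\ell}.$$

**Lemma 3.** *We have $c_k\le(1+\lambda)(\lambda+S)$, where $S=\sum_{m=1}^k\int_0^1g_m(t)_+\,dt$.*

*Proof.* Call $i$ a record if $Y_i>Y_r$ for all $r<i$. Let $\sigma$ be the first index with $Y_\sigma=J$, and let $\sigma'$ be the last record before $\sigma$. Set either to $0$ if it does not exist.

A win with $\tau\ne\sigma$ requires $J$ to appear twice, which has probability at most $n^2(1-\rho)^2\le\lambda^2$. Moreover, $\tau=\sigma$ implies $\sigma'<\tau\le\sigma$. Hence

$$\mathbb Q(\text{win})\le\lambda^2+\mathbb Q(\tau\le\sigma)-\mathbb Q(\tau\le\sigma').\tag{4}$$

Consider a history $y=(y_1,\dots,y_i)$ that ends in a record $y_i=m$, and put $p(y)=\prod_{r\le i}(1-\rho)\rho^{m-y_r}$. Given $J=m+\ell$ with $\ell\ge0$, this history has probability $p(y)\rho^{i\ell}$. In particular,

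$$\mathbb Q(y,\ \sigma=i)=p(y)\,w_m.$$

After this history, $\sigma'=i$ means that the next draw exceeding $m$ exists and equals $J$. Summing over its index $r+1$ and over $J=m+\ell$ gives

$$\mathbb Q(y,\ \sigma'=i)=p(y)\sum_{\ell\ge1}w_{m+\ell}\sum_{r=i}^{n-1}\rho^{r\ell}(1-\rho)\ge p(y)\sum_{\ell\ge1}w_{m+\ell}\,K_\ell(i/n).$$

Here we summed the geometric series and used $1-\rho^\ell\le\ell(1-\rho)$.

Given $y$, the event $\{\tau\le i\}$ depends only on the gambler's private randomness. So $y$ contributes at most $p(y)\,g_m(i/n)_+$ to the difference in (4). This bound is zero unless $1\le m\le k$. For fixed $i$ and $m$, the numbers $p(y)$ sum to at most $1-\rho\le\lambda/n$. Thus

$$\mathbb Q(\text{win})\le\lambda^2+\frac\lambda n\sum_{i=1}^n\sum_{m=1}^k g_m(i/n)_+.$$

Insert this into (3) and let $n\to\infty$. The Riemann sums converge because each $g_m$ is continuous and does not depend on $n$. ∎

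### A two-variable inequality

**Lemma 4.** *Let $\ell\ge1$, $0<\theta<1$ and $p,q\ge0$. Then $z(t)=K_\ell(\theta)p^2-K_\ell(t)q^2$ satisfies*

$$\int_0^1z(t)_+\,dt\le\int_\theta^1z(t)\,dt+5K_\ell(\theta)(p-q)^2.$$

*Proof.* Write $K=K_\ell$ and $\Delta=|p-q|$. The ratio $K(t)/(1-t)$ is decreasing, being the average of a decreasing function over $[t,1]$. Hence

$$K(t)\ge K(\theta)(1+|t-\theta|)\ \text{ for }t\le\theta,\qquad K(t)\le K(\theta)(1-|t-\theta|)\ \text{ for }t\ge\theta.$$

Now

$$\int_0^1z_+-\int_\theta^1z=\int_0^\theta z_++\int_\theta^1(-z)_+.$$

On their respective ranges, both integrands on the right are at most

$$K(\theta)\bigl(|p^2-q^2|-q^2|t-\theta|\bigr)_+\le K(\theta)\Bigl[\Delta^2+\bigl(2q\Delta-q^2|t-\theta|\bigr)_+\Bigr].$$

The last positive part vanishes if $q=0$. Otherwise its graph over the real line is a triangle of height $2q\Delta$ and base $4\Delta/q$, with area $4\Delta^2$. ∎

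**Proof of the upper bound.** For $0<t\le1$, the inequality $1/(e^x-1)\ge1/x-1$ gives

$$H(t):=\sum_{\ell\ge1}K_\ell(t)=\int_t^1\frac{\lambda\,ds}{e^{\lambda s}-1}\ge\log\frac1t-\lambda.$$

Since $H(e^{-2})\ge1$ and $H(1)=0$, there is $\theta\in[e^{-2},1)$ with $H(\theta)=1$. We can therefore write

$$g_m(t)=\sum_{\ell\ge1}\bigl(K_\ell(\theta)\,w_m-K_\ell(t)\,w_{m+\ell}\bigr).$$

The positive part is subadditive. Apply Lemma 4 to each term and sum over all $m\in\mathbb Z$, using $\sum_mw_m=\sum_mw_{m+\ell}=1$. This yields

$$S\le\int_\theta^1\bigl(1-H(t)\bigr)\,dt+5\sum_{\ell\ge1}K_\ell(\theta)\sum_{m\in\mathbb Z}\bigl(\sqrt{w_m}-\sqrt{w_{m+\ell}}\bigr)^2.\tag{5}$$

The integral in (5) is at most

$$\int_\theta^1(1+\log t)\,dt+\lambda=\theta\log\frac1\theta+\lambda\le\frac1e+\lambda.$$

To make the second term small, let $\sqrt w$ be a tent function:

$$w_m=\frac{\min\{m,\,k+1-m\}^2}{Z}\qquad(1\le m\le k).$$

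The normalizing constant satisfies $Z\ge\int_0^k\min\{x,k-x\}^2\,dx=k^3/12$. The inner sum in (5) has at most $2k$ nonzero terms, each at most $\ell^2/Z$, so it is at most $24\ell^2/k^2$. Finally,

$$\sum_{\ell\ge1}\ell^2K_\ell(\theta)\le\sum_{\ell\ge1}\ell e^{-\lambda\theta\ell}=\frac1{4\sinh^2(\lambda\theta/2)}\le\frac{e^4}{\lambda^2}.$$

Lemma 3 and (5) now give

$$c_k\le(1+\lambda)\Bigl(\frac1e+2\lambda+\frac{120e^4}{k^2\lambda^2}\Bigr).$$

Taking $\lambda=k^{-2/3}$ yields $c_k\le1/e+Ck^{-2/3}$ for an absolute constant $C$. This completes the proof of Theorem 1. ∎
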